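# Peeling a menu: A short proof of the characterization of linear salience

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giarlotta, Petralia, and Watson proved that a choice is rationalizable by linear salience if and only if its revealed salience is asymmetric, or, equivalently, it has no conflicting menus. We derive this theorem from one short extremal argument. Rank the items by repeatedly removing the chosen one. In the absence of conflicting menus, some item belongs to none of the menus on which this ranking mispredicts the choice. That item can be taken as the most salient, with the ranking as its rationale. No acyclicity lemma or extension theorem is needed. Separately, a union bound shows that almost all choices are moody, already on 13 items.

## Introduction

In this note we give a short proof of the main characterization in Giarlotta, Petralia, and Watson (2022), henceforth GPW. In their model of *linear salience*, a decision maker is described by:

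1. a ranking of the items by salience;
2. a linear order, or *rationale*, for each item.

She chooses from a menu by maximizing the rationale of its most salient item. Theorem 3 of GPW says that this model fits a choice exactly when no two violations of the Weak Axiom of Revealed Preference (WARP) conflict with each other. Kıbrıs, Masatlioglu, and Suleymanov (2023) independently obtained an equivalent result.

The difficulty lies in building a representation from a condition that involves only two violations at a time. GPW first show that a relation of revealed salience has no cycles, and extend it to a salience order. They then show that a revealed preference attached to each item is a partial order, and extend it to a rationale.

We proceed in the opposite direction. We write down a rationale explicitly, and then find an item to which it can be attached. A classical story of Luce and Raiffa (1957), also used by GPW, shows the idea.

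**Example 1** (*Frog's legs*). A diner chooses among chicken ($k$), steak ($s$), and frog's legs ($f$). With selected items underlined, her behavior is
$$kf\underline{s},\qquad \underline{k}s,\qquad f\underline{s},\qquad \underline{k}f.$$
She picks $s$ from the full menu, and $k$ once $s$ is removed. This suggests the ranking $s\rhd k\rhd f$, which mispredicts only her choice from $\{k,s\}$. Since $f$ is not in that menu, we may declare $f$ the most salient item and give it the rationale $\rhd$. It remains to explain the menus without $f$, which is a smaller instance of the same problem.

Our one lemma says that, unless two menus conflict, there is always an item that plays the role of $f$.

Section 1 fixes notation. Section 2 states the lemma and the characterization (Theorem 1). Section 3 deals with the other principal result of GPW, the prevalence of moody choices (Theorem 2). Section 4 discusses earlier work, and Section 5 concludes. The proofs are in Appendices A and B, and use no result from the choice literature.

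## 1. Preliminaries

Let $X$ be a finite nonempty set of *items*, and $\mathscr X$ the family of its nonempty subsets, called *menus*. A *choice* is a map $c\colon\mathscr X\to X$ with $c(A)\in A$ for every menu $A$. We abbreviate $A\cup\{x\}$ by $A\cup x$, and $A\setminus\{x\}$ by $A-x$.

For a reflexive relation $\succsim$ on $X$, we denote its asymmetric part by $\succ$ and its symmetric part by $\sim$, and set
$$\max(A,\succsim)=\{x\in A:\text{ no } y\in A \text{ satisfies } y\succ x\}.$$
The relation $\succsim$ is a *suborder* if $\succ$ has no cycles, and a *total preorder* if $\succsim$ is complete and transitive. Strict linear orders are denoted by $\rhd$. We write $\max(A,\rhd)$ for the best item of $A$, and $x\unrhd y$ when $x\rhd y$ or $x=y$.

## 2. Linear salience

### 2.1 The model and its violations of WARP

The next two definitions are due to GPW.

**Definition 1.** A choice $c$ is *rationalizable by linear salience (RLS)* if there are a total preorder $\succsim$ on $X$ and linear orders $\{\rhd_x:x\in X\}$ on $X$ such that:

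- $\rhd_x=\rhd_y$ whenever $x\sim y$ (*normality*);
- for every menu $A$, we have $c(A)=\max(A,\rhd_x)$ for some $x\in\max(A,\succsim)$.

**Definition 2.** A pair $(A,B)$ of menus is a *switch* if $A\subseteq B$ and $c(A)\neq c(B)\in A$.

- *Revealed salience* is the relation $\vDash$ such that $x\vDash y$ if and only if $(A,A\cup x)$ is a switch for some menu $A$ containing $y$.
- Two distinct menus $A$ and $B$ are *conflicting* if there are $a\in A$ and $b\in B$ for which $(A,A\cup b)$ and $(B,B\cup a)$ are both switches.

If $(A,A\cup x)$ is a switch, then $x\notin A$. Thus $\vDash$ only relates distinct items.

### 2.2 Peeling orders

Every choice ranks the items of a menu in a natural way.

**Definition 3.** Given a menu $S$, list its items as $a_1,\dots,a_p$, where
$$a_1=c(S),\qquad a_2=c(S-a_1),\qquad a_3=c(S-a_1-a_2),\qquad\dots$$
The *peeling order* $\rhd^S$ is the linear order $a_1\rhd^S\cdots\rhd^S a_p$ on $S$. A menu $A\subseteq S$ is *deviant (in $S$)* if $c(A)\neq\max(A,\rhd^S)$.

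By construction, none of the *tails* $\{a_k,\dots,a_p\}$ is deviant. Other menus may be, but they cannot cover $S$ without creating a conflict:

**Lemma 1.** *If $c$ has no conflicting menus, then every menu $S$ contains an item that belongs to no menu deviant in $S$.*

To find such an item, consider the deviant menus that are maximal under inclusion, and take one whose best item is ranked lowest. Any item that lies outside this menu and below its best item will do.

### 2.3 Characterization

Repeated use of Lemma 1 yields Theorem 3 of GPW in full.

**Theorem 1.** *For any choice $c$, the following are equivalent:*

*(i) $c$ is RLS;*

*(ii) revealed salience is asymmetric;*

*(iii) there are no conflicting menus.*

To obtain a representation from (iii), apply Lemma 1 to $X$. Declare the resulting item the most salient, and give it the rationale $\rhd^X$. Then delete that item and repeat.

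**Example 2** (*Compromise effect*). GPW consider the following choice on $X=\{w,x,y,z\}$:
$$wx\underline yz,\qquad w\underline xy,\ \ w\underline xz,\ \ w\underline yz,\ \ x\underline yz,\qquad \underline wx,\ \ w\underline y,\ \ w\underline z,\ \ \underline xy,\ \ \underline xz,\ \ \underline yz.$$
The construction runs as follows.

| Remaining items | Peeling order | Deviant menus | Item deleted |
|---|---|---|---|
| $wxyz$ | $y\rhd x\rhd z\rhd w$ | $wxy,\ wx,\ xy$ | $z$ |
| $wxy$ | $x\rhd y\rhd w$ | $wx$ | $y$ |
| $wx$ | $w\rhd x$ | none | $w$ |
| $x$ | $x$ | none | $x$ |

The last column gives the salience order $z\succ y\succ w\succ x$. The second column gives the relevant part of each rationale.

The key lemma of the original proof (GPW, Lemma 5) now comes as a by-product.

**Corollary 1.** *An asymmetric revealed salience has no cycles.*

## 3. Moodiness

In the general model of GPW, a *rationalization by salience* of $c$ consists of a suborder $\succsim$ and linear orders $\{\rhd_x:x\in X\}$ that satisfy the second condition of Definition 1. Normality is not required. A choice is *moody* if the orders $\rhd_x$ are pairwise distinct in each of its rationalizations by salience.

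Theorems 1 and 2 of GPW state that moody choices exist, and that their fraction tends to one. Both follow from an explicit estimate.

**Theorem 2.** *The fraction of non-moody choices on $n\geq2$ items is at most*
$$\binom n2\,(n!)^{n-1}\left(\frac{n}{n+2}\right)^{2^{n-2}}.$$
*This bound tends to zero as $n\to\infty$, and is below $10^{-7}$ for $n=13$.*

The reason is that two equal rationales restrict the choice on exponentially many menus, whereas there are only $e^{O(n^2\log n)}$ families of rationales.

## 4. Relations with the literature

### 4.1 Characterizations

As Lim (2024) points out, linear salience coincides with the *triggered rationality* of Rubinstein and Salant (2006). They characterize it by the *reference point property*: every menu contains an item such that WARP holds on the submenus containing that item. The same condition is used by Ravid and Steverson (2021) and by Lim. Building an order by successively deleting reference items is an idea from this line of work. However, that axiom postulates a reference item, whereas Theorem 1 requires us to produce one from a pairwise condition.

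GPW prove Theorem 1 through nine lemmas and two applications of Szpilrajn's extension theorem. Their argument includes a reduction of arbitrary switches to one-item switches, an analysis of choices from triples, a study of shortest cycles of $\vDash$, and a proof that each item's revealed preference is asymmetric and transitive. Lemma 1 replaces all these steps, because it delivers an item and its rationale at once.

The *Single Reversal* axiom of Kıbrıs, Masatlioglu, and Suleymanov (2023) is a restatement of condition (ii). As we recall it, their proof also begins by establishing that the revealed relation is acyclic, and constructs the rationales afterwards. We have not been able to check this against the text of their proof.

The peeling order is folklore: it gives a standard proof that a choice satisfying WARP maximizes a linear order. What we add is the argument on maximal deviant menus, for which we know of no earlier source.

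### 4.2 Counting choices

GPW exhibit moody choices on 39 items by an analysis of nine cases. They obtain the limit from Ramsey's theorem, Rödl's packing theorem, and a general result on locally hereditary properties. We neither use nor reprove that general result.

Our proof of Theorem 2 is a standard union bound, in the spirit of Proposition 2 of Kalai, Rubinstein, and Spiegler (2002), which is the analogous statement for rationales not labeled by items. Unlike the construction on 39 items, it does not exhibit a specific moody choice.

## 5. Concluding remarks

The proof of Theorem 1 shows that every RLS choice has a representation in which each rationale is read directly from the data, by peeling the set of items that are no more salient than its label. Theorem 2 shows that moodiness is typical on much smaller sets than the original proofs suggest. We do not know the least number of items on which a moody choice exists.

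## Appendix A: Proof of the characterization

**Proof of Lemma 1.** Write $\rhd$ for $\rhd^S$, and set $t(A)=\max(A,\rhd)$ for each menu $A\subseteq S$. If no menu is deviant, any item of $S$ will do, so assume that some menu is deviant. Call a deviant menu *maximal* if it is contained in no other deviant menu. We first observe:

$(*)$ *If $D$ is a maximal deviant menu, $z\in S\setminus D$, and $t(D)\unrhd z$, then $(D,D\cup z)$ is a switch.*

Indeed, $D\cup z$ is not deviant, so $c(D\cup z)=t(D\cup z)=t(D)$. This item belongs to $D$, and it differs from $c(D)$ because $D$ is deviant.

Among the maximal deviant menus, choose $M$ with $t(M)$ as low as possible in $\rhd$. Tails are not deviant, so $M$ is a proper subset of the tail $\{z\in S:t(M)\unrhd z\}$. Pick an item $r$ of this tail outside $M$. By $(*)$, the pair $(M,M\cup r)$ is a switch.

Suppose that $r$ belongs to a deviant menu, and hence to a maximal one, say $N$. Since $N\neq M$ and $M$ is maximal, there is $m\in M\setminus N$. The choice of $M$ gives $t(N)\unrhd t(M)\unrhd m$, so $(N,N\cup m)$ is a switch by $(*)$. As $m\in M$ and $r\in N$, the menus $M$ and $N$ are conflicting, contrary to the hypothesis. Thus $r$ belongs to no deviant menu. ∎

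**Proof of Theorem 1.**

(i) ⇒ (ii). Take a representation as in Definition 1. Since $\succ$ is asymmetric, it suffices to show that $x\vDash y$ implies $x\succ y$. Let $(A,A\cup x)$ be a switch with $y\in A$, and suppose that $y\succsim x$. Then the most salient items of $A$ are also most salient in $A\cup x$. By normality, $c(A)$ and $c(A\cup x)$ maximize the same linear order on their respective menus. Since $c(A\cup x)\in A$, they are equal, a contradiction.

(ii) ⇒ (iii). If $a\in A$ and $b\in B$ witness that $A$ and $B$ are conflicting, then $b\vDash a$ and $a\vDash b$.

(iii) ⇒ (i). Let $n=|X|$ and $X_1=X$. For $i=1,\dots,n$, use Lemma 1 to pick $r_i\in X_i$ belonging to no menu deviant in $X_i$, and set $X_{i+1}=X_i-r_i$. Define salience by $r_1\succ\cdots\succ r_n$. Distinct items are never indifferent, so normality is automatic. Let $\rhd_{r_i}$ be the order $\rhd^{X_i}$, with the items of $X\setminus X_i$ appended at the bottom in any order.

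Let $A$ be a menu, and $r_i$ its most salient item. Then $r_i\in A\subseteq X_i$, so $A$ is not deviant in $X_i$. Therefore
$$c(A)=\max(A,\rhd^{X_i})=\max(A,\rhd_{r_i}),$$
and $c$ is RLS. ∎

**Proof of Corollary 1.** By Theorem 1, the choice is RLS. The proof of (i) ⇒ (ii) shows that $\vDash$ is contained in the strict part of a total preorder, which has no cycles. ∎

## Appendix B: Proof of Theorem 2

Draw a choice $c$ on $X$ uniformly at random. The values $c(A)$ are then independent, and each is uniformly distributed on its menu.

Fix two distinct items $a,b$, and a family $\{\rhd_x:x\in X\}$ of linear orders with $\rhd_a=\rhd_b$. There are $\binom n2(n!)^{n-1}$ ways to do so. Consider the event that
$$c(A)\in\{\max(A,\rhd_x):x\in A\}\quad\text{for every menu }A\supseteq\{a,b\}.\tag{1}$$
Every non-moody choice satisfies (1) for at least one such pair and family, whatever its salience order.

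Since $\rhd_a=\rhd_b$, the set in (1) has at most $|A|-1$ elements. There are $2^{n-2}$ menus containing $a$ and $b$, and their average size is $(n+2)/2$. The function $s\mapsto\ln(1-1/s)$ is concave for $s>1$. By Jensen's inequality, the probability of (1) is therefore at most
$$\prod_{A\supseteq\{a,b\}}\left(1-\frac1{|A|}\right)\leq\left(1-\frac2{n+2}\right)^{2^{n-2}}.$$
Summing over all pairs and families gives the stated bound.

The logarithm of this bound is at most $n^2\ln n-2^{n-1}/(n+2)$, which tends to $-\infty$. For $n=13$, the logarithm equals
$$\ln78+12\ln(13!)-2048\ln\tfrac{15}{13}<4.4+270.7-293=-17.9,$$
and $e^{-17.9}<10^{-7}$. ∎
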